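\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\M{\mathcal{M}}
\def\V{\mathcal{V}}
\def\Res{\mathop{\mathrm{Res}}\nolimits}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Curvature \\ and the finiteness of vortex crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Any number of point vortices with arbitrary positive vorticities, on a sphere whose total vorticity is cancelled by fixed polar vortices, have finitely many relative equilibria at each angular velocity. This answers the vortex form of Smale's sixth problem for that system, with no genericity hypothesis. The theorem holds at every nonzero curvature in a family that passes through the planar problem, and it survives a uniform background vorticity, for all but finitely many strengths of the background. The planar problem itself remains open.
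\end{abstract}

\section*{Introduction}

This paper proves an identity among degrees of algebraic functions, and draws from it a finiteness theorem for point vortices.

The question is the following. A {\it vortex crystal}, or relative equilibrium, is a configuration of point vortices that turns rigidly. Given $n$ positive vorticities and the angular velocity, are there only finitely many crystals up to rotation? This is the vortex form of Smale's sixth problem \cite{Smale}. On the plane the answer is yes for $n\leqslant 4$ \cite{HM,Yu} and for $n=5$ \cite{YZ}. For arbitrary $n$, Xue \cite{Xue} has proved finiteness when the vorticities are generic, as Liu and Liu \cite{LL} have for Newtonian masses. A generic theorem, however, does not decide any particular system, such as that of $n$ identical vortices. On the sphere less is known. Three vortices are understood \cite{KN}, as are the equilibria of at most six identical vortices \cite{ABC}, and there are detailed studies of rings accompanied by polar vortices \cite{CMS,LMR}. On neither surface are we aware of a published theorem that covers rotating crystals of arbitrary shape for all $n$ and all positive vorticities.

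The established method \cite{HM,AK} is to suppose that there is a complex curve of solutions and to examine its ends. When the interaction is logarithmic, the residue at an end yields a relation among the vorticities, which generic vorticities fail to satisfy, cf.\ \cite{Xue}. To reach {\it all\/} positive vorticities we need a relation whose terms have one sign. What stands in the way on the plane is the rotating frame: its circulation around a circle is unbounded as a function of the radius, and this contributes residues of uncontrolled sign.

On a surface of nonzero constant curvature, the same circulation is a rational function of the squared stereographic radius, finite at $0$ and at $\infty$. Its residues can then be summed exactly, and the relation that results has one sign. In section 1 we set up the vortex system on a family of surfaces parametrized by the curvature. In section 2 we prove the identity. Finiteness is deduced in section 3, and section 4 treats other background flows.

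The main result is Theorem \ref{thm:main}. Its case without background vorticity, Corollary \ref{cor:irrot}, has no exceptional parameters at all. On the sphere that case necessarily involves negative vorticity, which we hold fixed at the poles. We do not settle the problem on the plane. Nor do we settle it for free positive vortices on the sphere, for which we obtain only Corollary \ref{cor:free} and Propositions \ref{prop:rings} and \ref{prop:radii}.

\section{Vortices on a family of surfaces}

In this section we write down the system. The surfaces are recalled in \ref{sec:surfaces}, the Hamiltonian is interpreted for each sign of the curvature in \ref{sec:ham}, and the equations for crystals are derived in \ref{sec:crystals}.

\subsection{Surfaces}\label{sec:surfaces}

We use the uniform chart of Montaldi and Tokieda \cite{MT}. For $\lambda\in\RR$ put $\sigma=1+\lambda|z|^2$, and let $\M_\lambda$ be the domain $\{z\in\CC\mid\sigma>0\}$ with the metric $|\dd z|^2/\sigma^2$, of curvature $4\lambda$. It is a hyperbolic plane for $\lambda<0$ and the Euclidean plane for $\lambda=0$. For $\lambda>0$ we add $z=\infty$ and obtain a sphere with poles $0$ and $\infty$.

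Throughout, $n$ vortices have positions $z_1,\dots,z_n$ and {\it positive\/} vorticities $\kappa_1,\dots,\kappa_n$. We write
$$
\rho_i=|z_i|^2,\qquad \sigma_i=1+\lambda\rho_i,\qquad L=\sum_{i<j}\kappa_i\kappa_j .
$$
Rotations about the origin have the momentum $J=\sum_i\kappa_i\rho_i/\sigma_i$.

\subsection{Hamiltonians}\label{sec:ham}

We allow a fixed vortex of any vorticity $\kappa_0\in\RR$ at the origin, and a uniform background vorticity governed by a parameter $K\in\RR$. Up to a constant factor, the stream function is
$$
\sum_j\kappa_j\log|z-z_j|^2+\kappa_0\log|z|^2-K\log\sigma .
$$
Away from the vortices its Laplacian is $-4\lambda K$, so $K=0$ describes a fluid that is irrotational there. The Hamiltonian $H$ is given by
\begin{equation}\label{eq:H}
-4\pi H=\sum_{i<j}\kappa_i\kappa_j\log|z_i-z_j|^2+\kappa_0\sum_i\kappa_i\log\rho_i+\sum_i\kappa_i(\kappa_i-K)\log\sigma_i .
\end{equation}
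The terms $\kappa_i^2\log\sigma_i$ are the self-interactions of vortices on a curved surface \cite{Hally}.

\paragraph{Spheres}
Put a second fixed vortex at $\infty$, of vorticity $\kappa_\infty$, so that
$$
K=\kappa_0+\kappa_1+\cdots+\kappa_n+\kappa_\infty .
$$
The squared chordal distance from $z_i$ to $z_j$ is $|z_i-z_j|^2/\sigma_i\sigma_j$, and that from $z_i$ to $\infty$ is $1/\lambda\sigma_i$. Hence (\ref{eq:H}) is, up to an additive constant, the usual chordal Hamiltonian of these $n+2$ vortices, and $K$ is their total vorticity. If $\kappa_0=\kappa_\infty=0$, we have $n$ free vortices.

\paragraph{Hyperbolic planes}
The value $K=\kappa_0+\cdots+\kappa_n$ gives the continuation to $\lambda<0$ of the chordal Hamiltonian. The value $K=0$ corresponds to Green's function $\log|z-z'|^2$. See \cite{MT} for a comparison of these choices.

\paragraph{Plane}
The parameter $K$ drops out, and for $\kappa_0=0$ we have Kirchhoff's Hamiltonian.

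\subsection{Crystals}\label{sec:crystals}

A crystal of angular velocity $\omega$ is a critical point of $H-\omega J$. Suppose no $z_i$ is $0$ or $\infty$. Applying $z_i\,\partial/\partial z_i$ gives the equations
\begin{equation}\label{eq:crystal}
\sum_{j\neq i}\kappa_i\kappa_j\frac{z_i}{z_i-z_j}+R_i(\rho_i)=0\qquad(i=1,\dots,n),
\end{equation}
where
\begin{equation}\label{eq:R}
R_i(\rho)=\kappa_i\left(\kappa_0+(\kappa_i-K)\frac{\lambda\rho}{1+\lambda\rho}+\frac{4\pi\omega\,\rho}{(1+\lambda\rho)^2}\right).
\end{equation}
If $\lambda\neq0$, then $R_i$ is finite at $0$ and at $\infty$, and
\begin{equation}\label{eq:jump}
R_i(\infty)-R_i(0)=\kappa_i(\kappa_i-K).
\end{equation}
Neither $\omega$ nor $\kappa_0$ appears in (\ref{eq:jump}).

\section{Residues along a curve of crystals}\label{sec:residues}

In this section the special form (\ref{eq:R}) plays no role. We take any rational functions $R_1,\dots,R_n$ with complex coefficients that are {\it finite at $0$ and at $\infty$}, and any finite set $C\subset\CC^*$ containing their poles. The equations are complexified in \ref{sec:complex}. We compute a residue at each point of a curve of solutions in \ref{sec:local}, and add up the residues in \ref{sec:global}.

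\subsection{Complex crystals}\label{sec:complex}

Replace $\bar z_i$ by an independent variable $w_i$, so that now $\rho_i=z_iw_i$. Let $\V$ be the set of $(z,w)\in(\CC^*)^{2n}$ such that
$$
z_1=1,\qquad \rho_i\notin C,\qquad z_i\neq z_j,\quad w_i\neq w_j\quad(i\neq j),
$$
and such that for every $i$
\begin{equation}\label{eq:complex}
\sum_{j\neq i}\kappa_i\kappa_j\frac{z_i}{z_i-z_j}+R_i(\rho_i)=0,\qquad
\sum_{j\neq i}\kappa_i\kappa_j\frac{w_i}{w_i-w_j}+R_i(\rho_i)=0 .
\end{equation}
When the $R_i$ are real, a solution $z$ of (\ref{eq:crystal}) with all $\rho_i\notin C$ gives the point $(z/z_1,\,z_1\bar z)$ of $\V$. If $z'$ gives the same point, then $z'=cz$ and $\bar z'=\bar z/c$ for some $c$, whence $|c|=1$. So solutions modulo rotation inject into $\V$.

If $\V$, or a subvariety of $\V$, is infinite, it contains an irreducible algebraic curve. Let $X$ be the normalization of the projective closure of that curve. We call $X$ a {\it curve of crystals}. It is a compact connected Riemann surface, on which $z_i$, $w_i$, $R_i(\rho_i)$ are meromorphic functions satisfying (\ref{eq:complex}). The $z_i,w_i$ are not all constant, and none of $z_i$, $w_i$, $z_i-z_j$, $w_i-w_j$ vanishes identically.

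\subsection{Local identity}\label{sec:local}

For $p\in X$, let $e_{ij}(p)\geqslant0$ be the multiplicity with which $z_i/z_j$ takes the value $1$ at $p$. It is $0$ if the value there is not $1$. Define $f_{ij}(p)$ in the same way from $w_i/w_j$. We also introduce the meromorphic 1-forms
$$
\eta_i=R_i(\rho_i)\,\frac{\dd\rho_i}{\rho_i}.
$$

\begin{lemma}\label{lem:local}
At every point $p$ of a curve of crystals,
\begin{equation}\label{eq:local}
\sum_{i<j}\kappa_i\kappa_j\bigl(e_{ij}(p)+f_{ij}(p)\bigr)+\sum_{i\,:\,\rho_i(p)\neq0,\infty}\Res_p\eta_i=0 .
\end{equation}
\end{lemma}

\begin{proof}
Take a local coordinate $t$ vanishing at $p$, and write $z_i=t^{\alpha_i}Z_i$, $w_i=t^{\beta_i}W_i$ with $Z_i,W_i$ holomorphic and nonzero at $p$. The forms $\dd Z_i/Z_i$ and $\dd W_i/W_i$ are holomorphic at $p$. Multiply the two equations (\ref{eq:complex}) by these two forms respectively, and sum over $i$:
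\begin{equation}\label{eq:forms}
\sum_{i<j}\kappa_i\kappa_j(\theta_{ij}+\theta'_{ij})+\sum_iR_i(\rho_i)\frac{\dd(Z_iW_i)}{Z_iW_i}=0 .
\end{equation}
Here
$$
\theta_{ij}=\frac{z_i}{z_i-z_j}\frac{\dd Z_i}{Z_i}-\frac{z_j}{z_i-z_j}\frac{\dd Z_j}{Z_j},
$$
and $\theta'_{ij}$ is the same expression in $w,W$. We take the residue of each term at $p$.

If $\alpha_i\neq\alpha_j$, both $z_i/(z_i-z_j)$ and $z_j/(z_i-z_j)$ are holomorphic at $p$. So $\theta_{ij}$ has residue $0$, which equals $e_{ij}(p)$. If $\alpha_i=\alpha_j$, the powers of $t$ cancel and $\theta_{ij}=\dd(Z_i-Z_j)/(Z_i-Z_j)$, whose residue is again $e_{ij}(p)$. Likewise $\theta'_{ij}$ has residue $f_{ij}(p)$.

If $\alpha_i+\beta_i\neq0$, then $\rho_i(p)$ is $0$ or $\infty$. As $R_i$ is finite there, the $i$th term of the second sum in (\ref{eq:forms}) is holomorphic at $p$. If $\alpha_i+\beta_i=0$, then $Z_iW_i=\rho_i$ and that term is $\eta_i$.
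\end{proof}

\begin{remark}
Had we multiplied by $\dd z_i/z_i$ and $\dd w_i/w_i$, we should have obtained the familiar fact that $H-\omega J$ is constant on $X$. Its residues involve the orders of $z_i-z_j$, which have both signs. Removing the powers of $t$ beforehand leaves only the multiplicities $e_{ij},f_{ij}$, which have one sign.
\end{remark}

\subsection{Global identity}\label{sec:global}

We write $\deg$ for the degree of a meromorphic function on $X$, constants having degree $0$.

\begin{proposition}\label{prop:global}
On every curve of crystals,
\begin{equation}\label{eq:global}
\sum_{i<j}\kappa_i\kappa_j\left(\deg\frac{z_i}{z_j}+\deg\frac{w_i}{w_j}\right)+\sum_i\bigl(R_i(\infty)-R_i(0)\bigr)\deg\rho_i=0 .
\end{equation}
Moreover, at least one $\rho_i$ is nonconstant.
\end{proposition}

\begin{proof}
Sum (\ref{eq:local}) over $p\in X$. Since $z_i/z_j$ is not identically $1$, we have $\sum_pe_{ij}(p)=\deg(z_i/z_j)$, and similarly for $f_{ij}$. If $\rho_i$ is constant, then $\eta_i=0$. Otherwise the residues of $\eta_i$ add up to $R_i(0)\deg\rho_i$ over the zeros of $\rho_i$, and to $-R_i(\infty)\deg\rho_i$ over its poles. By the residue theorem, the residues at all the other points add up to $(R_i(\infty)-R_i(0))\deg\rho_i$. This proves (\ref{eq:global}).

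If every $\rho_i$ were constant, (\ref{eq:global}) and $\kappa_i\kappa_j>0$ would make every $z_i/z_j$ constant. As $z_1=1$, all the $z_i$ and $w_i=\rho_i/z_i$ would be constant, which they are not.
\end{proof}

\section{Finiteness at nonzero curvature}

We return to the functions (\ref{eq:R}). The main theorem and its consequences are stated in \ref{sec:statement}. In \ref{sec:examples} we show by examples that its restrictions are real. The proof occupies \ref{sec:proof}, and \ref{sec:rings} applies one of its estimates to rings of free vortices.

\subsection{Finiteness of crystals}\label{sec:statement}

Put
$$
K_-=\min_{1\leqslant i\leqslant n}\kappa_i,\qquad K_+=\max_{1\leqslant i\leqslant n}\left(\kappa_i+\frac{4L}{\kappa_i}\right).
$$

\begin{theorem}\label{thm:main}
Let $n\geqslant1$ and $\kappa_1,\dots,\kappa_n>0$. There is a finite set $E\subset[K_-,K_+]$, depending only on $\kappa_1,\dots,\kappa_n$, with the following property. For every $K\notin E$, every $\lambda\neq0$, and all real $\kappa_0$ and $\omega$, the system (\ref{eq:H}) has at most $(n+3)^{2n}$ crystals of angular velocity $\omega$, up to rotation about the origin. If $\kappa_1,\dots,\kappa_n$ are rational, so are the elements of $E$.
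\end{theorem}

\noindent As $K_->0$, the value $K=0$ is never exceptional.

\begin{corollary}\label{cor:irrot}
Without background vorticity, and at any nonzero curvature, the system (\ref{eq:H}) has finitely many crystals up to rotation, for every $n$, all positive vorticities and every angular velocity.
\end{corollary}

\noindent For example, take free vortices on the sphere with total vorticity $0$, at most two of them negative. In a crystal with a rotational symmetry of order at least $3$ about its axis, the negative vortices lie at the poles. So such crystals are finite in number for each $\omega$.

For equilibria no symmetry is needed, because any one vortex can be rotated to a pole and regarded as fixed.

\begin{corollary}\label{cor:free}
Give $n$ out of $n+1$ free vortices on the sphere arbitrary positive vorticities. For all but finitely many values of the remaining vorticity, there are finitely many equilibria up to rotation of the sphere.
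\end{corollary}

\paragraph{Stability}
To decide whether a degenerate extremum is strict one ordinarily computes higher derivatives. Finiteness makes this unnecessary.

\begin{corollary}
Let $\lambda\neq0$ and $K\notin E$. Every local extremum of $H-\omega J$, however degenerate, is strict modulo rotations, and the crystal is Lyapunov stable modulo rotations.
\end{corollary}

\begin{proof}
A nearby point with the same value is also a local extremum, hence a crystal. By Theorem \ref{thm:main} it lies on the same orbit of rotations, if it is near enough. That orbit is compact, so the conserved quantity $H-\omega J$ is a Lyapunov function for it.
\end{proof}

\subsection{Continua}\label{sec:examples}

In all three examples $\kappa_1=\cdots=\kappa_n=1$.

\paragraph{Zero curvature}
Let $\lambda=0$ and $\kappa_0=-\frac12$, and place four vortices at $\pm a,\pm\ii b$ with $a,b>0$. Equation (\ref{eq:crystal}) at $a$ reads $2a^2/(a^2+b^2)+4\pi\omega a^2=0$, and similarly at the other three. So for $\omega<0$ every rhombus with $a^2+b^2=-1/2\pi\omega$ is a crystal. This continuum is due to Roberts \cite{Roberts}. It shows that Theorem \ref{thm:main} is false at $\lambda=0$.

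\paragraph{The value $K=K_-$}
Let $K=1$, $\omega=0$ and $\kappa_0=-\frac12(n-1)$. Then $R_i$ is the constant $\kappa_0$, while the sum in (\ref{eq:crystal}) equals $\frac12(n-1)$ for a regular $n$-gon centred at the origin. Regular $n$-gons of all radii are therefore crystals, and the lower end of the interval in Theorem \ref{thm:main} cannot be raised.

\paragraph{An interior value}
On the unit sphere let $n=8$, $\omega=0$ and $\kappa_0=\kappa_\infty=-\frac12$, so that $K=7$. For $x,y\in(0,1)$ place the vortices at
$$
\bigl(\pm\sqrt{1-x^2},\,0,\,\pm x\bigr),\qquad\bigl(0,\,\pm\sqrt{1-y^2},\,\pm y\bigr).
$$
Within each rectangle, the interaction of two vortices at the same height cancels their interaction with the poles. What is left is
$$
-4\pi H=4\log(xy)+8\log(1-x^2y^2)+\mathrm{const.},
$$
which is critical along the whole arc $xy=1/\sqrt5$. These configurations form an open subset of the fixed set of the three coordinate reflections, combined with the corresponding relabellings. By symmetric criticality \cite{Palais}, the arc consists of equilibria. So $7\in E$.

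\subsection{Exceptional values of $K$}\label{sec:proof}

This section proves Theorem \ref{thm:main}. Take the $R_i$ from (\ref{eq:R}) and $C=\{-1/\lambda\}$, and let the parameters $(\lambda,\kappa_0,\omega,K)$ range over $\CC^*\times\CC^3$. Let $E_0$ be the set of $K\in\CC$ such that $\V$ is infinite for some $(\lambda,\kappa_0,\omega)$. We show that $E_0$ is a finite subset of $[K_-,K_+]$, and then count the crystals.

\subsubsection{Finiteness and the lower bound}

Let $K\in E_0$ and take a curve of crystals. By (\ref{eq:jump}) and Proposition \ref{prop:global},
\begin{equation}\label{eq:K}
K=\frac{\sum_i\kappa_i^2\deg\rho_i+\sum_{i<j}\kappa_i\kappa_j\bigl(\deg(z_i/z_j)+\deg(w_i/w_j)\bigr)}{\sum_i\kappa_i\deg\rho_i},
\end{equation}
and the denominator is positive. Hence $K$ is real and $K\geqslant K_-$. (This already gives finiteness for $K=0$.) Since degrees are integers, $K$ also lies in the field $\mathbb{Q}(\kappa_1,\dots,\kappa_n)$, so $E_0$ is countable.

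On the other hand, the sets $\V$ are the fibres of a morphism from a quasi-affine variety to the parameter space. By Chevalley's theorems, the locus where the fibre has positive dimension is constructible, and so is its projection $E_0$ to the $K$-line. A constructible subset of $\CC$ is finite or cofinite. Being countable, $E_0$ is finite.

\subsubsection{The upper bound}

Keep the curve of crystals. Some $\rho_i$ is nonconstant, so we may choose $p\in X$ where it takes the value $-1/\lambda$. For each $i$ let $g_i\geqslant0$ be the multiplicity with which $\rho_i$ takes this value at $p$, and put $g=\max_ig_i\geqslant1$.

\begin{lemma}\label{lem:depth}
At $p$ we have $e_{ij}\leqslant2g$ and $f_{ij}\leqslant2g$ for all $i\neq j$.
\end{lemma}

\begin{proof}
Suppose that $e=\max e_{ij}>2g$. Choose $a$ belonging to a pair that attains the maximum, and let $A$ consist of $a$ and all $j$ with $e_{ja}=e$. Multiply the first equation (\ref{eq:complex}) by $(z_i-z_a)/z_i$ and sum over $i\in A$:
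$$
\sum_{\substack{i,j\in A\\ i<j}}\kappa_i\kappa_j
+\sum_{i\in A,\ j\notin A}\kappa_i\kappa_j\,\frac{z_i-z_a}{z_i}\,\frac{z_i}{z_i-z_j}
+\sum_{i\in A}\frac{z_i-z_a}{z_i}\,R_i(\rho_i)=0 .
$$
For $i\in A$ the factor $(z_i-z_a)/z_i$ vanishes at $p$ to order at least $e$. For $j\notin A$ we have $e_{ij}<e$, since otherwise $e_{ja}\geqslant e$. So $z_i/(z_i-z_j)$ has a pole of order less than $e$, if any. By (\ref{eq:R}), $R_i(\rho_i)$ has a pole of order at most $2g<e$. The second and third sums therefore vanish at $p$. But the first is positive, a contradiction. The argument for $f_{ij}$ is the same.
\end{proof}

The form $R_i(\rho)\,\dd\rho/\rho$ has residue $\kappa_i(\kappa_i-K)$ at $-1/\lambda$ and no other pole in $\CC^*$. Thus (\ref{eq:local}) reads
\begin{equation}\label{eq:localK}
\sum_i\kappa_i(K-\kappa_i)\,g_i=\sum_{i<j}\kappa_i\kappa_j(e_{ij}+f_{ij}).
\end{equation}
By Lemma \ref{lem:depth} the right-hand side is at most $4Lg$. If $K>K_+$, then $\kappa_i(K-\kappa_i)>4L$ for every $i$, and the left-hand side exceeds $4Lg$. Hence $K\leqslant K_+$.

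\subsubsection{The count}

Let $K\notin E_0$. In (\ref{eq:complex}), the $n$ equations in $z$ and the $n$ equations in $w$ have the same sum, namely $L+\sum_iR_i(\rho_i)=0$, so one equation may be dropped. Multiply the $i$th equation in $z$ by $(1+\lambda\rho_i)^2\prod_{j\neq i}(z_i-z_j)$, and likewise in $w$. We obtain $2n-1$ polynomial equations of degree at most $n+3$ in $2n-1$ unknowns. The finite set $\V$ is open in their solution set, so its points are isolated solutions. By B\'ezout's theorem there are at most $(n+3)^{2n-1}$ of them.

There remain the crystals in which a mobile vortex sits at $0$ or at $\infty$. If $z_j=0$, the other vortices satisfy (\ref{eq:crystal}) with $j$ deleted and $\kappa_j$ added to $\kappa_0$. If $z_j=\infty$, they satisfy it with $j$ deleted. In both cases $K$ is unchanged. Define $E$ as the union of the sets $E_0$ over all nonempty subcollections of the vortices. Passing to a subcollection cannot decrease $K_-$ or increase $K_+$, so $E$ is a finite subset of $[K_-,K_+]$. By (\ref{eq:K}) its elements are rational if the vorticities are.

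There are at most $2n$ ways to put one vortex at a pole and $n(n-1)$ ways to put two. For $K\notin E$, the crystals with $0$, $1$ or $2$ mobile vortices at the poles therefore number at most $(n+3)^{2n-1}$ each. Their total is at most $(n+3)^{2n}$. \hfill$\Box$

\subsection{Rings of free vortices}\label{sec:rings}

For $N$ free vortices of unit vorticity on the sphere we have $K=N$, and Theorem \ref{thm:main} does not say whether this value is exceptional. Symmetry improves the estimate enough to decide a class of cases.

\begin{proposition}\label{prop:rings}
Let $k\geqslant2m$. Consider identical free vortices on the sphere that form $m$ regular $k$-gons about the axis of rotation, at arbitrary latitudes and with arbitrary twists, with or without vortices at the poles. For each $\omega$ there are finitely many such crystals up to rotation.
\end{proposition}

\begin{proof}
Take unit vorticities and regard any polar vortices as fixed, so that $K\geqslant km$. Let $\zeta=\exp(2\pi\ii/k)$. Infinitely many such crystals would give a curve of crystals in the subvariety $z_{a,l}=\zeta^lz_{a,0}$, $w_{a,l}=\zeta^{-l}w_{a,0}$, where $a$ labels the rings. Choose $p$ as for Lemma \ref{lem:depth}.

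The $k$ vortices of a ring have the same $\rho_i$, so the left-hand side of (\ref{eq:localK}) is at least $k(K-1)g$. Within a ring $e_{ij}=f_{ij}=0$. Between two given rings, at most $k$ pairs have $e_{ij}>0$ and at most $k$ have $f_{ij}>0$. So the right-hand side is at most $4kg\binom m2$. This gives $K-1\leqslant2m(m-1)$, contrary to $K\geqslant2m^2$.
\end{proof}

\section{What happens with other flows}

Section \ref{sec:residues} used little about the $R_i$. In \ref{sec:zonal} we record what it gives for general zonal flows, and in \ref{sec:plane} what is left of it at the parameters excluded from Theorem \ref{thm:main}.

\subsection{Rational zonal flows}\label{sec:zonal}

A prescribed flow with stream function $\psi(|z|^2)$ adds $\kappa_i\,\rho\,\psi'(\rho)$ to $R_i$.

\begin{theorem}\label{thm:zonal}
Let $\kappa_1,\dots,\kappa_n>0$. Suppose each $R_i$ is a nonconstant real rational function, finite at $0$ and $\infty$, with $R_i(\infty)\geqslant R_i(0)$. Then (\ref{eq:crystal}) has finitely many solutions in $(\CC^*)^n$ up to rotation.
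\end{theorem}

\begin{proof}
Let $C$ be the set of poles of the $R_i$, and suppose there is a curve of crystals. Every term of (\ref{eq:global}) is nonnegative, so every $z_i/z_j$ is constant. By (\ref{eq:complex}) every $R_i(\rho_i)$ is constant, hence so is every $\rho_i$. This contradicts Proposition \ref{prop:global}.
\end{proof}

\paragraph{Jets on the sphere}
A stream function that is a polynomial in the height adds to $R_i$ a rational function vanishing at $0$ and $\infty$. So finiteness for $K<K_-$ persists in every such prescribed flow.

\paragraph{Kirchhoff's Hamiltonian on $\M_\lambda$}
One of the systems in \cite{MT} keeps the planar Hamiltonian and curves only the area form. There $R_i=4\pi\omega\kappa_i\rho/(1+\lambda\rho)^2$, and Theorem \ref{thm:zonal} applies whenever $\lambda\omega\neq0$.

\subsection{The plane and the exceptional values}\label{sec:plane}

At $\lambda=0$ and $\omega\neq0$ the $R_i$ have a pole at $\infty$, and the proof of Lemma \ref{lem:local} breaks down at the poles of the $\rho_i$. One conclusion survives for all values of the parameters.

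\begin{proposition}\label{prop:radii}
For all $\lambda$, $K$, $\kappa_0$, $\omega$ and all positive vorticities, there are finitely many crystals, up to rotation, with prescribed radii $|z_1|,\dots,|z_n|$.
\end{proposition}

\begin{proof}
Regard any vortex at a pole as fixed. Replace each $R_i$ by the constant equal to its value at the prescribed $\rho_i$. Infinitely many crystals would give a curve of crystals on which every $\rho_i$ is constant, contrary to Proposition \ref{prop:global}.
\end{proof}

So along any continuum of crystals of positive vortices, on the plane or on the sphere, some vortex changes its distance from the centre of rotation. The examples of section \ref{sec:examples} show that this can happen when negative fixed vortices are present. Whether it can happen without them we do not know.

\end{document}
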